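\documentclass[aps,prb,twocolumn,amsmath,amssymb,floatfix]{revtex4}
\newcommand{\moy}[1]{\overline{\langle{#1}\rangle}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{pf}{\par\noindent{\it Proof.}\ }{\hfill$\square$\par\medskip}

\begin{document}

\title{Exact critical exponents of the two-dimensional Ising model with strong biaxially correlated disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The exponents of the square lattice Ising model with self-dual biaxially correlated disorder have so far been estimated by simulation. We determine them exactly, with proofs, in the limit of infinite disorder strength. The magnetization has scaling dimension $x_m=(5-\sqrt{13+4\sqrt5})/2$ in the bulk, $2-\sqrt3$ at a surface and $(3-\sqrt5)/2$ at a corner. The logarithmic derivative of the susceptibility grows with the size of the system with exponent $(\sqrt{17}-3)/2$. For a class of broad distributions, which may have all moments finite, the magnetic exponents remain exact at finite disorder strength, at every temperature and for every number of Potts states. The decay of the disorder correlator therefore does not fix the universality class.
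\end{abstract}

\maketitle

\section{Introduction}

Quenched disorder with long-range correlations can change the nature of a phase transition. For a Gaussian disorder whose correlator decays slowly, as $r^{-a}$, Weinrib and Halperin\cite{weinrib83} predicted a new fixed point with $\nu=2/a$. In two dimensions the problem has been studied by renormalization group expansions around $a=2$\cite{dudka16,chippari23b,lecce24} and by simulations.\cite{chatelain16,chippari23a,rocha26} The simulations also find fixed points at infinite disorder, where the spin model reduces to correlated percolation. Their magnetic exponents are known numerically. Exact values are available for the layered McCoy-Wu model,\cite{mccoy68,fisher95} in which the couplings vary in one direction only.

Bagam\'ery, Turban and Igl\'oi\cite{bti} introduced a self-dual Ising model with line defects along both axes, for which $a=1$. Their Monte Carlo study gave $x_m=0.1294(7)$ and, after an extrapolation to infinite disorder strength, $1/\nu=0.4988(13)$. They proposed that the critical behavior depends only on the averaged decay of the correlator. They also raised the questions of conformal invariance and of the Potts generalization. To our knowledge no exponent of this model has been calculated exactly.

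Three other works are close to ours in method. Pete\cite{pete08} found exact exponents for corner percolation, a different model built from row and column variables. Muirhead\cite{muirhead21} proved that the nodal domains of a Gaussian field $g_1(x)+g_2(y)$ are bounded. The idea that one-dimensional extremes control the connections of an additive field appears there. Ben-Naim, Krapivsky and Lemons\cite{bennaim15} calculated exponents for the ordering of running maxima, a problem related to that of Sec.~\ref{sec:surf}.

In this paper we solve the model of Ref.~\onlinecite{bti} at infinite disorder strength. We obtain the finite-size behavior of the three quantities from which its exponents were estimated, up to constant factors. We then carry the magnetic exponents over to finite disorder. For the uniform distribution they hold up to a length which diverges with the disorder strength, and for broad distributions they hold as $L\to\infty$. The limit $L\to\infty$ for a uniform distribution of fixed width is not solved here.

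The model and the results are presented in Sec.~\ref{sec:model}. Connection probabilities are calculated in Sec.~\ref{sec:arms} and applied to finite-size scaling in Sec.~\ref{sec:fss}. Section~\ref{sec:off} treats the off-critical system and Sec.~\ref{sec:finite} finite disorder. A discussion follows in Sec.~\ref{sec:discus}.

\section{Model and results}
\label{sec:model}

\subsection{Biaxially correlated disorder}

The rows $y=j$ and columns $x=i$ of the square lattice are called direct lines. The lines $y=j+\frac12$ and $x=i+\frac12$ are the dual rows and dual columns. Each bond $e$ lies on one direct line and is crossed by one dual line. All lines carry independent variables with the same continuous symmetric distribution. The model of Ref.~\onlinecite{bti} is
\begin{equation}
-\beta{\cal H}=\sum_eK_e\sigma_e,\qquad e^{2K_e}-1=2^{1/2+u_e},
\label{ham}
\end{equation}
where $\sigma_e$ is the product of the two spins of $e$, and $u_e=s+s^*$ is the sum of the variables of its direct and dual lines. The distribution used in that work is uniform on $[-\Delta,\Delta]$.

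For the $q$-state Potts model, $q\ge2$, a bond with equal spins has weight $e^{2K_e}=1+\sqrt q\,2^{u_e}$. A temperature $T$ is introduced by dividing all couplings by $T$, so that $T=1$ is self-dual.

For the Ising model on the $L\times L$ torus, let $M$ be the total magnetization and $E=-\sum_e\sigma_e$. The quantities used in Ref.~\onlinecite{bti} are
\begin{gather}
m_p=L^{-2p}\,\moy{|M|^p},\qquad \chi=L^2m_2,\nonumber\\
\Psi=\overline{\langle EM^2\rangle-\langle E\rangle\langle M^2\rangle}\Big/\moy{M^2}.
\end{gather}
Thus $-\Psi$ is the derivative of $\ln\chi$ when the same constant is added to all $K_e$. Its growth exponent, identified with $1/\nu$ in Ref.~\onlinecite{bti}, is denoted here by $y_\Psi$.

We also consider the average magnetization at the origin when the spins at distance $L$ are fixed in the same state. It is written $m_b$ in the plane, $m_s$ in the half-plane $x\ge0$ and $m_c$ in the quadrant $x,y\ge0$, the surfaces being free.

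Distances are measured in the maximum norm. The symbols $\PP$ and $\EE$ refer to the disorder, $c$ and $C$ are positive constants, and $f\asymp g$ means $cg\le f\le Cg$.

\subsection{Infinite-disorder limit}

Let $F$ be the distribution function of the line variables. A direct line is given the rank $\rho=1-F(s)$ and a dual line the rank $\rho^*=F(s^*)$. All ranks are independent and uniform on $(0,1)$. By symmetry, $u_e>0$ exactly when $\rho<\rho^*$. We define the strength of a line, direct or dual, as
\begin{equation}
w=\frac1{\rm rank}-\frac12,\qquad \PP(w>t)=\frac1{t+1/2},\quad t\ge\frac12 .
\label{strength}
\end{equation}

When $\Delta\to\infty$ at fixed $L$, $K_e$ tends to infinity for $u_e>0$ and to zero for $u_e<0$. This gives a percolation problem: {\it a bond is open when its direct line is stronger than its dual line.} The spins are constant on each cluster and independent between clusters. We refer to this limit as $\Delta=\infty$.

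\subsection{Main results}

Let
\begin{gather}
x_m=\frac{5-\sqrt{13+4\sqrt5}}2,\qquad y_\Psi=\frac{\sqrt{17}-3}2,\nonumber\\
x_s=2-\sqrt3,\qquad x_c=\frac{3-\sqrt5}2 .
\end{gather}

\begin{theorem}\label{th1}
At $\Delta=\infty$, for $1\le p\le4$,
\begin{gather}
m_b\asymp L^{-x_m},\quad m_s\asymp L^{-x_s},\quad m_c\asymp L^{-x_c},\label{res1}\\
m_p\asymp L^{-px_m},\qquad \chi\asymp L^{2-2x_m},\label{res2}\\
|\Psi|\asymp L^{y_\Psi}.\label{res3}
\end{gather}
\end{theorem}

To leave the self-dual point we take the uniform distribution and add $2\Delta\tau$ to every $u_e$. Then $u_e=2\Delta(\rho^*+\tau-\rho)$, and at $\Delta=\infty$ a bond is open when $\rho<\rho^*+\tau$.

\begin{theorem}\label{th2}
At $\Delta=\infty$ the infinite system has its transition at $\tau=0$. As $\tau\downarrow0$ the spontaneous magnetization is $\asymp\tau^{x_m}$. As $\tau\uparrow0$ the susceptibility is $\asymp|\tau|^{-(2-2x_m)}$, and the average correlation along an axis has decay length $\xi=-1/\ln(1-|\tau|)$.
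\end{theorem}

Let $Q(\rho)=F^{-1}(1-\rho)$. We call a symmetric distribution with positive density {\it broad} when, for every $\lambda>1$,
\begin{equation}
\lim_{\rho\to0}\frac{Q(\rho)-Q(\lambda\rho)}{\ln(1/\rho)}=\infty .
\label{broad}
\end{equation}
Power-law tails are broad. So are the tails $1-F(s)=\frac12\exp[-(s/\Delta)^\zeta]$ with $0<\zeta<\frac12$ and any $\Delta>0$, for which all moments are finite.

\begin{theorem}\label{th3}
Fix any temperature $0<T<\infty$.

(a) For the uniform distribution, Eqs.~(\ref{res1}) and (\ref{res2}) hold uniformly in the range $L\ln L\le c\Delta$.

(b) For any fixed broad distribution they hold as $L\to\infty$, with factors $L^{o(1)}$ in place of the constants.

In both cases Eq.~(\ref{res1}) also holds for the Potts model with any $q$.
\end{theorem}

\section{Connection probabilities at infinite disorder}
\label{sec:arms}

A site has an arm of length $L$ when it is connected to a site at distance $L$. Let $\pi_b(L)$, $\pi_s(L)$ and $\pi_c(L)$ be the probabilities of an arm from the origin in the plane, the half-plane and the quadrant. At $\Delta=\infty$ they equal $m_b$, $m_s$ and $m_c$.

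For $\Psi$ we need a fourth geometry, with two starting sites or roots. Let $\pi_2(L)$ be the probability that $(0,0)$ has an arm within $x\le0$ and $(1,0)$ has an arm within $x\ge1$. These two events are dependent because the half-planes share their rows. In this section we prove Eq.~(\ref{res1}) and
\begin{equation}
\pi_2(L)\asymp L^{-x_2},\qquad x_2=\frac{5-\sqrt{17}}2 .
\label{pi2}
\end{equation}

\subsection{Structure of the clusters}

\begin{lemma}\label{rect}
Consider a finite cluster in a rectangular domain, possibly unbounded, with projections $I$ and $J$ on the $x$ and $y$ axes. The strongest row in $J$ is open along $I$, and this segment belongs to the cluster. The dual columns bordering $I$ inside the domain are stronger than all rows in $J$. The same holds with rows and columns exchanged. In particular no open bond leaves $I\times J$.
\end{lemma}

\begin{pf}
The cluster crosses each dual column inside $I$ along some row in $J$, so the strongest row crosses all of them. This row contains a site of the cluster. If it were stronger than a bordering dual column, the projection would be larger than $I$.
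\end{pf}

The rectangle containing the cluster of the origin can be found by an exploration. Let $I(t)$ be the interval around $0$ between the nearest dual columns stronger than $t$, cut at the boundary of the domain. Let $V(t)$ be the largest strength of a column in $I(t)$. Define $J(t)$ and $H(t)$ in the same way from the dual rows and the rows. Starting from the strength $w_0$ of the row $y=0$, set
\begin{equation}
w_1=V(w_0),\quad w_2=H(w_1),\quad w_3=V(w_2),\ \dots
\label{explo}
\end{equation}
The even and odd subsequences are nondecreasing. The line of strength $w_n$ is open along $I(w_n)$ for even $n$ and along $J(w_n)$ for odd $n$. Successive segments intersect, so all of them belong to the cluster.

The exploration stops at the first $n\ge1$ with $w_{n+1}=w_{n-1}$. The last two segments then span a rectangle which no open bond leaves, and this is $I\times J$. The construction is deterministic and applies to any values of the ranks. It has two consequences for later use.

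(E1) The rectangle depends on the dual ranks only through their running minima along the half-axes.

(E2) Every explored line is at least as strong as the weaker of the two direct lines through the origin.

An event is called increasing when it is preserved by strengthening direct lines and weakening dual lines. By the Harris inequality,\cite{harris60} increasing events are positively correlated. This allows us to exchange lengths and strengths.

\begin{lemma}\label{length}
In each of the four geometries, the following events have the same probability up to constant factors.

$A_L$: each root has an arm of length $L$.

$A'_L$: the cluster of each root meets a direct line stronger than $L$.

$A''_L$: the cluster of each root meets a column stronger than $L$.
\end{lemma}

\begin{pf}
Call a line strong when $w>L$. Let $G_L$ be the event that, within distance $L$ of the roots, no dual line is strong and every half-axis is crossed by a strong direct line. It is increasing, and $\PP(G_L)\ge c$ by Eq.~(\ref{strength}).

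On $G_L$ the strong direct lines are open across the box of radius $L$. Every arm meets one of them, and every strong row meets a strong column. The three events therefore coincide on $G_L$. They are increasing, so any two of them satisfy $\PP(A)\ge\PP(A'\cap G_L)\ge c\,\PP(A')$.
\end{pf}

\subsection{Poisson representation}

Direct and dual lines alternate along a half-axis. We regard the lines of one type as gates and those of the other type as prizes. The next lemma is exact on the lattice, and is the reason for the shift by $\frac12$ in Eq.~(\ref{strength}).

\begin{lemma}\label{poisson}
Let $g_1,p_1,g_2,p_2,\dots$ be independent strengths. Let $Y(t)$ be the largest prize $p_i$ preceding the first gate $g_j>t$, with $Y(t)=\frac12$ if there is none. Then $Y(t)$ is the largest ordinate among the points of abscissa at most $t$ of a Poisson process on $(\frac12,\infty)^2$ with intensity
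\begin{equation}
\frac{dt\,dw}{(t+w)^2}.
\label{intensity}
\end{equation}
\end{lemma}

\begin{pf}
The successive record values of the gates form a Poisson process with intensity $dt/(t+\frac12)$. Given these values, the waiting times between records are independent and geometric.\cite{resnick} The record $t$ is thus followed by $k\ge1$ prizes before the next record with probability $\rho_t(1-\rho_t)^{k-1}$, where $\rho_t=1/(t+\frac12)$. The largest of these prizes exceeds $w$ with probability
\[
1-\frac{\rho_t(1-\rho_w)}{1-(1-\rho_t)(1-\rho_w)}=\frac{t+1/2}{t+w}.
\]
Mark each record with this largest prize. The marked points form a Poisson process, in which the points above height $w$ have intensity $dt/(t+w)$.
\end{pf}

In particular, the region $(t,t']\times(w,\infty)$ is empty with probability $(w+t)/(w+t')$.

\subsection{Bulk exponent}
\label{sec:bulk}

Take the dual lines as gates on all four half-axes, and put $w_{-1}=w_{-2}=\frac12$. To find $w_{n+1}$ in Eq.~(\ref{explo}) one examines the strip $w_{n-2}<t\le w_n$ of two independent Poisson processes. This strip has not been examined before. Hence, for $n\ge1$ and $w\ge w_{n-1}$,
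\begin{equation}
\PP(w_{n+1}\le w\,|\,w_0,\dots,w_n)=\left(\frac{w+w_{n-2}}{w+w_n}\right)^2 .
\label{kernel}
\end{equation}
Introduce
\[
D_n=w_n+w_{n-1},\quad r_n=\frac{w_n-w_{n-2}}{D_n},\quad U=\frac{D_n}{D_{n+1}} .
\]
Then $r_{n+1}=1-U$, and Eq.~(\ref{kernel}) becomes $\PP(U\ge u)=(1-r_nu)^2$ for $0<u\le1$. The exploration stops with probability $(1-r_n)^2$, and the rest of the law of $U$ has density $2r_n(1-r_nu)$ on $(0,1)$.

Set $X_n=D_n^xf(r_n)$ while the exploration runs, and $X_n=0$ afterwards. This is a martingale provided
\begin{equation}
f(r)=2r\int_0^1(1-ru)\,u^{-x}f(1-u)\,du .
\label{eigen}
\end{equation}
The right-hand side is a combination of $r$ and $r^2$, so we take $f(r)=r-\kappa r^2$. For $x<1$, matching the two coefficients gives
\begin{align}
1&=\frac2{(1-x)(2-x)}\left(1-\frac{2\kappa}{3-x}\right),\nonumber\\
\kappa&=\frac2{(2-x)(3-x)}\left(1-\frac{2\kappa}{4-x}\right).
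\end{align}
The first equation gives $\kappa=x(3-x)^2/4$. With $Z=(2-x)(3-x)$, the second then becomes
\begin{equation}
(Z+2)(Z^2-6Z+4)=0 .
\end{equation}
The root $Z=3+\sqrt5$ gives $x=x_m=0.15776\ldots$ and $\kappa=0.3186\ldots$. For this solution $\frac23r\le f(r)\le r$ on $[0,1]$.

We now deduce the decay of the probability. Since $\PP(w_1>w\,|\,w_0)\le4w_0/w$ and $x<1$, we have $\EE D_1^x<\infty$, and so $0<\EE X_1<\infty$. Let $N$ be the first $n\ge1$ with $D_n>L$, with $N=\infty$ if the exploration stops earlier. Each step either stops or exceeds $L$ with probability at least $(1-r_n)^2+r_n/L\ge1/(4L)$. Also $X_n\le L^x$ for $n<N$. Optional stopping therefore gives
\begin{equation}
\EE X_1=\EE[X_N;N<\infty].
\label{stop}
\end{equation}

For large $L$, the event $N=1$ contributes $o(1)$ to Eq.~(\ref{stop}) and has probability $O(L^{-x})$. Now condition on the past and on $N=n+1\ge2$. The variable $U'=L/D_{n+1}$ then has a decreasing linear density on $(0,1)$, which is bounded by $2$. Moreover $r_N\ge1-U'$, so that
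\[
\tfrac23(1-U')\le L^{-x}X_N\le U'^{-x}.
\]
The conditional mean of $L^{-x}X_N$ thus lies between $\frac13$ and $2/(1-x)$. Equation~(\ref{stop}) gives $\PP(N<\infty)\asymp L^{-x_m}$.

When the exploration stops at step $n$, the strongest line met by the cluster has strength $\max(w_{n-1},w_n)$, which lies between $D_n/2$ and $D_n$. Hence $A'_L\subset\{N<\infty\}\subset A'_{L/2}$, and Lemma~\ref{length} yields $\pi_b(L)\asymp L^{-x_m}$.

\subsection{Surface and corner exponents}
\label{sec:surf}

In the other three geometries each root has a single horizontal half-axis. We read it with the columns as gates, starting from the column of the root, and with the dual columns as prizes. Let $B(t)$ be the corresponding function $Y(t)$. The cluster of the root meets a column stronger than $t_0$ if and only if
\begin{equation}
H(t)>B(t)\quad\text{for all }t\le t_0 .
\label{lead}
\end{equation}

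To see this, suppose first that $B(t)>H(t)$ for some $t\le t_0$. The dual column of strength $B(t)$ and the dual rows bordering $J(t)$ then enclose the root, and all columns inside have strength at most $t$. No open bond leaves this rectangle. Conversely, suppose that the cluster meets no column stronger than $t_0$. It is then finite. Let $t\le t_0$ be the strength of its strongest column. By Lemma~\ref{rect} its vertical projection is $J(t)$, and the dual column bordering it is stronger than $H(t)$. This dual column precedes the first column stronger than $t$, so $B(t)>H(t)$.

Let the geometry have $k$ vertical and $l$ horizontal half-axes. They carry independent Poisson processes with intensity (\ref{intensity}). We treat $t$ as a time, follow $D(t)=t+H(t)$, and kill this process when Eq.~(\ref{lead}) first fails for some root. The process grows at unit speed, jumps to $D'>D$ at rate $k\,dD'/D'^2$, and is killed at rate $l/D$. Its generator sends $D^x$ to
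\[
D^{x-1}\left[x+\frac{kx}{1-x}-l\right].
\]
Therefore $D^x$, set to zero after killing, is a martingale when $x$ is the root in $(0,1)$ of
\begin{equation}
x^2-(k+l+1)x+l=0 .
\label{quad}
\end{equation}

Stop the process at the first time $t_L$ at which $D\ge L$. Unless it is killed, $t_L<L$. The initial value $w_0+\frac12$ has a finite moment of order $x$, and the case where it exceeds $L$ is treated like $N=1$ above. Otherwise $D(t_L)$ either equals $L$ or has density $L/D^2$ on $(L,\infty)$. The conditional mean of $D(t_L)^x$ then lies between $L^x$ and $L^x/(1-x)$. By optional stopping, the process survives until $t_L$ with probability $\asymp L^{-x}$.

The event $A''_L$ implies survival. Conversely, on survival each cluster meets a column stronger than $t_L$, and by Lemma~\ref{rect} it meets the row of strength $H(t_L)$. (The clusters are finite by Sec.~\ref{sec:bulk}.) Since $t_L+H(t_L)\ge L$, survival implies $A'_{L/3}$. By Lemma~\ref{length} the arm probability is $\asymp L^{-x}$.

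The half-plane, the quadrant and the pair of half-planes have $(k,l)=(2,1)$, $(1,1)$ and $(2,2)$. Equation~(\ref{quad}) gives $x_s$, $x_c$ and $x_2$ respectively, which proves Eqs.~(\ref{res1}) and (\ref{pi2}).

\section{Finite-size scaling on the torus}
\label{sec:fss}

\subsection{Moments of the magnetization}
\label{sec:mom}

Define the separation $d$ of a set of sites as the smallest distance between two of their $x$ coordinates or two of their $y$ coordinates. Boxes of radius $\lfloor d/3\rfloor$ around the sites share no line, so their configurations are independent. For a fixed number of uniformly chosen sites and $0<\theta<1$, the average of $(1+d)^{-\theta}$ is at most $CL^{-\theta}$.

A four-spin correlation vanishes unless each site is connected to another one. Since $4x_m<1$,
\begin{equation}
m_4\le L^{-8}\sum_{z_1,\dots,z_4}\pi_b(\lfloor d/3\rfloor)^4\le CL^{-4x_m}.
\label{m4}
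\end{equation}

For a lower bound put $\ell=\lceil L/100\rceil$. Let $\Gamma$ be the event that all dual ranks exceed $2/L$ and that, among any $\ell$ consecutive parallel direct lines, one has rank below $1/L$. This event is increasing and $\PP(\Gamma)\ge c$. On $\Gamma$ the direct lines of rank below $1/L$ form an open grid, which every arm of length $\ell$ meets. The Harris inequality, applied to each pair of sites, gives
\begin{equation}
m_2\ge\PP(\Gamma)\,\pi_b(\ell)^2\ge cL^{-2x_m}.
\label{m2}
\end{equation}
H\"older's inequality gives $m_1\ge m_2^{3/2}m_4^{-1/2}\ge cL^{-x_m}$. Since $m_p^{1/p}$ increases with $p$, Eq.~(\ref{res2}) follows.

\subsection{Derivative of the susceptibility}

The thermal covariance of $\sigma_e$ and $M^2$ is zero when the ends of $e$ lie in one cluster. Otherwise it is twice the product of the two cluster sizes. Let $v=(0,0)$ and $v'=(1,0)$, and let $P(z,z')$ be the probability that $v$ is connected to $z$, $v'$ is connected to $z'$, and $v$ is not connected to $v'$. Summing over the $2L^2$ bonds gives
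\begin{equation}
|\Psi|=\frac4\chi\sum_{z,z'}P(z,z').
\end{equation}
Put $\theta=x_2+2x_m=0.753\ldots$. We show that the sum is $\asymp L^{3-\theta}$, which gives $|\Psi|\asymp L^{1-x_2}=L^{y_\Psi}$. The dual column between $v$ and $v'$ will be called the wall.

\subsubsection{Lower bound}

Consider the strips $-L/4\le x\le0$ and $1\le x\le L/4$. Take $z$ in the first and $z'$ in the second, at distances between $L/16$ and $L/8$ from the wall. There are at least $cL^4$ such pairs. By the Harris inequality, $v$ is connected to $z$ and $v'$ to $z'$ within their strips with probability at least
\[
\PP(\Gamma)\,\pi_2(\ell)\,\pi_b(\ell)^2\ge cL^{-\theta}.
\]
This pair of connections depends only on the relative order of the lines meeting the strips, and the wall is not one of them.

With probability at least $c/L$, the wall is the strongest of all $4L$ lines and the second strongest is a dual column outside the strips. By exchangeability, this event is independent of that relative order. On it both dual columns are entirely closed, so $v$ and $v'$ are not connected. Thus $P(z,z')\ge cL^{-1-\theta}$, as required.

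\subsubsection{Upper bound}

Let $R=\min(|z|,|z'|)$, and let $d\le R$ be the separation of $v,z,z'$. We claim that
\begin{equation}
P(z,z')\le C(1+R)^{-1}(1+d)^{-\theta}.
\label{upper}
\end{equation}
We may assume that $R$ is large. Put $n=\lfloor R/3\rfloor$ and restrict the configuration to the box $[-n,n+1]\times[-n,n]$. On the event considered, the clusters of $v$ and $v'$ in this box are distinct and both touch its boundary.

Suppose that the rectangle of each cluster contained the other root. By Lemma~\ref{rect} the two rectangles would be equal, and the clusters would share their strongest row. Hence at least one cluster lies entirely on its own side of the wall. Lemma~\ref{rect} then shows that the wall is stronger than every row this cluster meets and every dual column it crosses. Two facts follow.

(i) The wall is stronger than all lines in one of four families: the $n$ nearest rows above, the $n$ nearest rows below, the $n$ nearest dual columns on the left, or the $n$ nearest on the right.

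(ii) Within its own half of the box, each root either has an arm of length $n$ or is connected to a row stronger than the wall. Indeed, a cluster can leave its half only along such a row.

Fix the rank $\rho^*$ of the wall, with strength $w^*$, and put $j=\lfloor\min(d/50,w^*)\rfloor$. By (ii), each root has, within its half, an arm of length $j$ or a connection to a row stronger than $j$. This event is increasing and is determined by the lines within distance $j$ of the roots. It coincides with $A_j$ on $G_j$. As in Lemma~\ref{length}, its probability is at most
\[
C\pi_2(j)\le C\left[\rho^*+(1+d)^{-1}\right]^{x_2}.
\]

The sites $z$ and $z'$ also have arms of length $\lfloor d/50\rfloor$. The three neighborhoods share no line. Together they use at most $6d/50+6\le n/2$ lines of any family in (i). The remaining lines of that family are all weaker than the wall with probability at most $(1-\rho^*)^{n/2}$. By independence,
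\[
P(z,z')\le\frac C{(1+d)^{2x_m}}\int_0^1e^{-n\rho^*/2}\left[\rho^*+\frac1{1+d}\right]^{x_2}d\rho^* .
\]
Since $d\le R$, this gives Eq.~(\ref{upper}).

It remains to sum over $z$ and $z'$. Bound $(1+R)^{-1}$ by $(1+|z|)^{-1}+(1+|z'|)^{-1}$, and $(1+d)^{-\theta}$ by a sum over the six coordinate differences. Because $\theta<1$, each resulting term sums to $O(L^{3-\theta})$. When both factors involve $z=(x,y)$ alone, this follows from
\[
\sum_z\frac{(1+|x|)^{-\theta}}{1+|z|}\le C\sum_{x=1}^Lx^{-\theta}\ln\frac{eL}x\le CL^{1-\theta},
\]
and likewise for $z'$. In the other terms the sums can be done one after the other. This completes the proof of Theorem~\ref{th1}.

\section{Off-critical behavior}
\label{sec:off}

Let $\pi$ denote $\pi_b$, $\pi_s$ or $\pi_c$, and let $\pi^\tau$ be the same probability for the rule $\rho<\rho^*+\tau$.

\begin{lemma}\label{stable}
Uniformly in $|\tau|\le\min(1/L,1/4)$, one has $\pi^\tau(L)\asymp\pi(L)$.
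\end{lemma}

\begin{pf}
Take $\tau>0$, so that $\pi^{-\tau}\le\pi\le\pi^\tau$. Let $O$ be the increasing event that both direct lines through the origin have rank below $\frac12$. By (E2), on $O$ the arm event depends on the thresholds $\rho^*\pm\tau$ only through their values truncated at $\frac12$.

Let $O^*$ be the event that all dual ranks in the box exceed $2\tau$. Its probability is at least $(1-2\tau)^{4L}\ge c$. For $0\le t\le\frac12$,
\[
(t-\tau)_+\ge\frac{(t-2\tau)_+}{1-2\tau},\qquad \frac{(t-\tau)_+}{1-2\tau}\le t .
\]
The first inequality says that, after truncation, $\rho^*+\tau$ is stochastically smaller than $\rho^*$ conditioned on $O^*$. Writing $\PP^\tau$ for the shifted model, we get
\[
\pi^\tau\le\PP^\tau(A_L|O)\le\PP^0(A_L|O,O^*)\le C\pi .
\]
The second says that, after truncation, $\rho^*-\tau$ conditioned on $O^*$ is stochastically larger than $\rho^*$. Hence
\[
\pi^{-\tau}\ge c\,\PP^{-\tau}(A_L|O,O^*)\ge c\,\PP^0(A_L|O)\ge c\pi .
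\]
\end{pf}

We now prove Theorem~\ref{th2}. For $\tau>0$ the spontaneous magnetization is the probability that the cluster of the origin is infinite. It is at most $\pi_b^\tau(\lfloor1/\tau\rfloor)\le C\tau^{x_m}$. Direct lines of rank below $\tau$ are entirely open, so it is at least $\PP^0(A'_{\lceil1/\tau\rceil})\ge c\tau^{x_m}$.

For $\tau<0$, dual lines of rank below $|\tau|$ are entirely closed. Let $g(z)$ be the probability that $0$ and $z$ are connected, which is the average spin correlation. Then
\begin{equation}
\frac{(1-|\tau|)^{n+1}}{n+1}\le g(n,0)\le(1-|\tau|)^n ,
\end{equation}
where the left side is the probability that the straight path is open. This gives $\xi$.

For general $z$, let $d$ be the separation of $0$ and $z$. A connection requires two arms of length $\lfloor d/4\rfloor$ and must cross at least $|z|/2$ further dual lines. Therefore
\[
g(z)\le C(1+d)^{-2x_m}e^{-|\tau||z|/2}.
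\]
In a square of side $L=\lfloor1/|\tau|\rfloor$ around the origin, the grid is still open on $\Gamma$. By Lemma~\ref{stable}, $g(z)\ge c|\tau|^{2x_m}$ for $|z|\le L/4$. Summing these two bounds gives $\sum_zg(z)\asymp|\tau|^{-(2-2x_m)}$.

\section{Finite disorder strength}
\label{sec:finite}

\subsection{Frozen bonds}

We use the Fortuin-Kasteleyn representation.\cite{grimmett} There the local magnetization is the probability of a connection to the fixed boundary. An Ising correlation is the probability that every cluster contains an even number of the given sites. With $v_e=e^{2K_e/T}-1$, a bond is open with conditional probability between $v_e/(v_e+q)$ and $v_e/(v_e+1)$, whatever the states of the other bonds.

The state of a bond thus disagrees with the sign of $u_e$ with probability at most $Ce^{-c|u_e|}$. Choose $\mu=C_1\ln L$ with $C_1=C_1(q,T)$ large, and define the sets of bonds
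\begin{equation}
\omega^-=\{e:u_e\ge\mu\},\qquad \omega^+=\{e:u_e>-\mu\}.
\end{equation}
In every sample, the set of open bonds lies between $\omega^-$ and $\omega^+$ with thermal probability $1-O(L^{-8})$.

Up to this error, the local magnetizations lie between the arm probabilities of $\omega^-$ and $\omega^+$. The first inequality of Eq.~(\ref{m4}) holds with the arm probability of $\omega^+$. The first inequality of Eq.~(\ref{m2}) holds with that of $\omega^-$, provided the grid belongs to $\omega^-$ on $\Gamma$. This is the case when
\begin{equation}
Q(1/L)-Q(2/L)\ge\mu .
\label{gridok}
\end{equation}

For the uniform distribution, $\omega^\pm$ are the configurations of Sec.~\ref{sec:off} with $\tau=\pm\mu/2\Delta$. If $C_1L\ln L\le2\Delta$, then $|\tau|\le1/L$ and Eq.~(\ref{gridok}) holds. Lemma~\ref{stable} now proves Theorem~\ref{th3}(a).

\subsection{Broad distributions}

Replace the ranks by $h=-\ln(1-\rho)$ and $h^*=-\ln(1-\rho^*)$, which are exponential with unit rate. Let $\pi_{[\lambda]}$ be the arm probability for the rule $h<\lambda h^*$, and let $x$ be the exponent of $\pi=\pi_{[1]}$.

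\begin{lemma}\label{cont}
For every $\epsilon>0$ there is $\lambda>1$ such that, for all $n\ge1$,
\[
cn^{-x-\epsilon}\le\pi_{[1/\lambda]}(n)\le\pi_{[\lambda]}(n)\le Cn^{-x+\epsilon}.
\]
\end{lemma}

\begin{pf}
Changing $\lambda$ amounts to changing the rate of the dual variables. By (E1) only their running minima matter. For $n$ exponential variables of rate $\lambda_0$, the sequence of running minima has likelihood $\lambda_0^Ne^{-\lambda_0S}$. Here $N$ is the number of records and $S$ is the sum of the $n$ running minima. For any rate, $N$ is a sum of independent Bernoulli variables with means $1,\frac12,\dots,\frac1n$.\cite{resnick}

Fix $p>1$ and a rate $\lambda_1$ close to $\lambda_0$. Put $\lambda_2=p\lambda_1+(1-p)\lambda_0>0$ and $\eta=\lambda_1^p\lambda_0^{1-p}/\lambda_2$. The likelihood ratio satisfies
\[
\EE_{\lambda_0}\!\left[\left(\frac{d\PP_{\lambda_1}}{d\PP_{\lambda_0}}\right)^{p}\right]=\EE_{\lambda_2}\eta^N=\prod_{i=1}^n\left(1+\frac{\eta-1}i\right),
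\]
which is at most $(en)^{|\eta-1|}$. There are at most four half-axes, so H\"older's inequality gives
\[
\PP_{\lambda_1}(A_n)\le\PP_{\lambda_0}(A_n)^{1-1/p}\,(en)^{4|\eta-1|/p}.
\]
Apply this with $(\lambda_0,\lambda_1)=(1,1/\lambda)$ for the upper bound and $(\lambda,1)$ for the lower bound. Take first $p$ large and then $\lambda$ close to $1$, so that $\eta$ is close to $1$.
\end{pf}

Fix $\epsilon$ and this $\lambda$. Consider a bond for which the smaller of $h,h^*$ is below $L^{-\epsilon}$ and the larger is at least $\lambda$ times the smaller. By Eq.~(\ref{broad}), all such bonds have $|u_e|\ge\mu$ once $L$ is large. Let $O_L$ be the increasing event that both direct lines through the origin have $h<L^{-\epsilon}$. Its probability is $\asymp L^{-2\epsilon}$.

Suppose that $O_L$ holds and that there is an arm for the rule $h<h^*/\lambda$. By (E2), an arm can be formed from lines with $h<L^{-\epsilon}$, so it lies in $\omega^-$.

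Suppose instead that $O_L$ holds and that there is no arm for the rule $h<\lambda h^*$. The cluster is then enclosed in a rectangle whose outgoing bonds satisfy $\lambda h^*<h$. Each bordering dual line blocks a line through the origin, so it has $h^*<L^{-\epsilon}$. These bonds lie outside $\omega^+$, and $\omega^+$ has no arm either.

Conditioning on $O_L$ increases the probability of an arm. For $1\le n\le L$ we conclude that
\begin{align}
\PP(A_n\text{ in }\omega^-)&\ge\PP(O_L)\,\pi_{[1/\lambda]}(n)\ge cL^{-2\epsilon}n^{-x-\epsilon},\nonumber\\
\PP(A_n\text{ in }\omega^+)&\le\pi_{[\lambda]}(n)/\PP(O_L)\le CL^{2\epsilon}n^{-x+\epsilon}.
\end{align}
Condition (\ref{gridok}) also follows from Eq.~(\ref{broad}). Hence Eq.~(\ref{res1}) and the bounds of Sec.~\ref{sec:mom} hold up to factors $L^{O(\epsilon)}$. Since $\epsilon$ is arbitrary, Theorem~\ref{th3}(b) is proved.

\section{Discussion}
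\label{sec:discus}

\begin{table}
\caption{Exact exponents at $\Delta=\infty$ and the estimates of Ref.~\onlinecite{bti}, which use $\Delta\le9$ and $L\le116$. The estimate of $y_\Psi$ is extrapolated in $1/\Delta$.\label{table1}}
\begin{ruledtabular}
\begin{tabular}{llll}
&Exact&Value&Monte Carlo\\
\hline
$x_m$&$(5-\sqrt{13+4\sqrt5})/2$&0.15776&0.1294(7)\\
$\gamma/\nu$&$\sqrt{13+4\sqrt5}-3$&1.68447&1.7419(20)\\
$y_\Psi$&$(\sqrt{17}-3)/2$&0.56155&0.4988(13)\\
$x_s$&$2-\sqrt3$&0.26795&\\
$x_c$&$(3-\sqrt5)/2$&0.38197&\\
\end{tabular}
\end{ruledtabular}
\end{table}

The exponents are listed in Table~\ref{table1}. The first four moments of the magnetization show no multiscaling, and $y_\Psi$ differs from the Weinrib-Halperin value $1/2$. The Monte Carlo values are not those of the model at $\Delta=\infty$. This does not invalidate the simulations, whose sizes lie outside the range of Theorem~\ref{th3}(a). If their values are asymptotic, the limits $L\to\infty$ and $\Delta\to\infty$ do not commute for the uniform distribution.

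At infinite disorder the two natural thermal perturbations have different dimensions. Adding a constant to $K_e$ acts on every closed bond and gives $y_\Psi$. Shifting $u_e$ only reorders lines of nearly equal rank, and gives $\nu=1$, $\beta=x_m$ and $\gamma=2-2x_m$. The argument of Chayes, Chayes, Fisher and Spencer,\cite{chayes86} which suggests $\nu\ge2$ for line defects, does not apply to this shift. It requires the shift to be undetectable in a sample until $\tau\sqrt L\sim1$, whereas the sharp edges of the uniform distribution reveal it at $\tau L\sim1$.

A broad distribution with finite moments gives a self-dual model whose correlator has the same form as in Ref.~\onlinecite{bti}, with $a=1$. By Theorem~\ref{th3}(b), this model has no spontaneous magnetization and a divergent susceptibility at every temperature. The decay of the correlator thus does not determine the critical behavior, and self-duality does not always single out a transition point.

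The local exponents do not depend on $q$, even for $q>4$ where the pure transition is of first order. They also exclude conformal covariance in the regimes solved here. For a right angle it would require\cite{cardy84} $x_c=2x_s=0.5359$, whereas $x_c=0.3820$.

The main open problem is the behavior at fixed disorder strength for distributions that violate Eq.~(\ref{broad}), including the uniform one. The value of $y_\Psi$ for broad distributions at finite strength also remains to be established.

\end{document}
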